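\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Worst-case external-memory dictionaries\\ with two blocks of memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With fanout $\Delta=B^\eps$, the $B^\eps$-tree [Brodal and Fagerberg 2003] performs an update in $O(\frac{\Delta}{B}\log_\Delta N)$ I/Os and reports a range of $k$ keys in $O(\log_\Delta N+\frac kB)$ I/Os, in the amortized sense.
These bounds are known to hold in the worst case if the internal memory size $M$ grows with $N$ [Das, Iacono and Nekrich 2022; Brodal, Rysgaard and Svenning 2025]. For $M=2B$, the best known worst-case bounds are larger by a factor of up to $\log\log N$.
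We give a deterministic linear-space dictionary that attains these bounds in the worst case for every $M\ge 2B$ and every $2\le\Delta\le B$.
When $B\le(\log N)^{1/3}$ it does better than even the amortized $B^\eps$-tree: updates take $O(\frac1B\log N)$ I/Os and queries take $O(\log_BN+\frac kB)$ I/Os. For such $B$ and $M=O(B)$, both bounds are optimal among comparison-based dictionaries.
\end{abstract}

\section{Introduction}

In the external memory model~\cite{AV88}, an algorithm computes in an internal memory of $M\ge 2B$ words and exchanges blocks of $B$ words with a disk. Its cost is the number of these transfers, or I/Os. The $B$-tree~\cite{BM72} needs only this minimal memory to maintain $N$ ordered keys at a worst-case cost of $O(\log_BN)$ per update or search.

Buffering makes updates much cheaper. The $B^\eps$-tree of Brodal and Fagerberg~\cite{BF03} has fanout $\Delta=B^\eps$ and moves updates down the tree in groups of $B/\Delta$. Varying $\Delta$ traces a trade-off curve, with the buffered repository tree~\cite{BGVW00} at $\Delta=2$ and the $B$-tree at $\Delta=B$. Its guarantees are amortized.

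Several papers have worked towards removing the amortization. Bender et al.~\cite{BDFJK20} obtained bounds that hold with high probability; see also the write-optimized skip list~\cite{WOSL17}. Das, Iacono and Nekrich~\cite{DIN22} gave the first deterministic worst-case structure. They take $\eps$ to be constant, and their range queries assume $M>B\log_BN$. The best previous result is due to Brodal, Rysgaard and Svenning~\cite{BRS25}, whose structure is also partially persistent. It allows any $\eps$ and needs only $M=\Omega(\frac B\Delta\log N)$. With less memory it pays an extra term $\gamma$, the cost of sorting $\frac B\Delta\log N$ items. For $\Delta=2$ and $M=2B$ this term is $\Theta(\log N\log\log N)$, and it dominates both updates and queries. For constant $\eps$ it matters only when $B$ is very small compared with $N$.

\textbf{This paper.}
We show that neither a larger memory nor an extra term is needed, at any point of the trade-off curve. We also show that for small blocks the curve itself can be beaten: one structure has both the update cost of the buffered repository tree and the query cost of the $B$-tree. For constant $\eps$, this improves the update bound of~\cite{BF03,DIN22,BRS25} by a factor of $B^\eps/\log B$ whenever $B\le(\log N)^{1/3}$. The table lists the worst-case bounds, with $H=\log_\Delta N$ and constant factors omitted. We do not consider persistence.

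\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & Assumption & Update & Range query\\\hline
\cite{DIN22} & $M>B\log_BN$, constant $\eps$ & $\frac\Delta BH$ & $H+\frac kB$\\
\cite{BRS25} & $M=\Omega(\frac B\Delta\log N)$ & $\frac\Delta BH$ & $H+\frac kB$\\
\cite{BRS25} & $M\ge2B$ & $\frac\Delta B(H+\gamma)$ & $H+\gamma+\frac kB$\\
Theorem~\ref{thm:main} & $M\ge2B$ & $\frac\Delta BH$ & $H+\frac kB$\\
Theorem~\ref{thm:small} & $M\ge2B$, $B\le(\log N)^{1/3}$ & $\frac1B\log N$ & $\log_BN+\frac kB$\\\hline
\end{tabular}
\end{center}

We borrow several ideas. Large two-level leaves, chosen for rebalancing by the game of Dietz and Sleator~\cite{DS87}, come from~\cite{DIN22}. Never merging internal nodes, and using such a game to bound the updates waiting for each child, come from~\cite{BRS25}. Bender et al.~\cite{BFGMMT14} observed that exponential preprocessing lets a batch of static predecessor queries be answered in $O(\frac1B\log N)$ I/Os per query; our tables for small blocks use this idea. The main new ingredients are the two kinds of internal node in \S\ref{sec:routers}, together with a way of rebalancing a tree made of them in the worst case and in linear space.

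Section~\ref{sec:beps} recalls the problem and the previous bounds. Section~\ref{sec:ours} states and proves our results.

\section[The B-epsilon-tree]{The $B^\eps$-tree}\label{sec:beps}

\paragraph*{Abstract data type.}
We maintain a set $S$ of keys from a totally ordered universe. Each key may carry a value.
\begin{itemize}
\item Insert($x$) and Delete($x$), the \emph{updates}, replace $S$ by $S\cup\{x\}$ and $S\setminus\{x\}$. We do not need to be told whether $x\in S$.
\item Predecessor($x$) returns the largest key of $S$ that is at most $x$.
\item Range-Report($x,y$) lists the $k$ keys of $S\cap[x,y]$ in increasing order.
\end{itemize}
We write $N=\max(|S|,B)$, and logarithms are binary unless a base is shown. A word holds a key, a value, or an integer of $O(\log N)$ bits such as a disk address. Keys are only copied and compared. As usual, $O(1)$ registers are not counted in $M$.

An update bound $U$ may be smaller than one. We say that updates have \emph{worst-case cost} $O(U)$ if any $j$ consecutive updates perform $O(1+jU)$ I/Os in total. If $N$ varies, $U$ is evaluated at its largest value during those updates.

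\paragraph*{Structure description.}
A $B^\eps$-tree is a search tree of degree $\Theta(\Delta)$ whose internal nodes buffer $O(B)$ updates each. An overfull buffer sends $B/\Delta$ updates to one child. A query has to reconcile a leaf with the updates still waiting above it. The following theorem is quoted for comparison and is not used in our proofs.

\begin{theorem}[\cite{BRS25}]
Let $M\ge2B$, $0<\eps<1$ and $\Delta=B^\eps$, and let $\gamma$ be the I/O cost of sorting $\frac B\Delta\log N$ items. There is a dictionary with worst-case cost $O(\frac\Delta B(\log_\Delta N+\gamma))$ for updates and $O(\log_\Delta N+\gamma+\frac kB)$ for queries. If $M=\Omega(\frac B\Delta\log N)$, the term $\gamma$ can be dropped.
\end{theorem}

The term $\gamma$ arises because $\frac B\Delta\log N$ updates for one leaf may be waiting, spread over the buffers of its ancestors. With few blocks of memory, these buffers cannot be merged in one pass.

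\section{Our Data Structure}\label{sec:ours}

The rest of the paper proves the following two theorems. All hidden constants are absolute.

\begin{theorem}\label{thm:main}
Let $M\ge 2B$ and $2\le\Delta\le B$, and put $H=1+\log_\Delta\frac NB$. There is a deterministic dictionary that uses $O(\frac NB)$ blocks and has worst-case cost $O(\frac\Delta BH)$ for updates, $O(H)$ for predecessor queries, and $O(H+\frac kB)$ for range queries.
\end{theorem}

\begin{theorem}\label{thm:small}
Whenever $B\le(\log N)^{1/3}$, the same dictionary has worst-case cost $O(\frac1B\log N)$ for updates, $O(\log_BN)$ for predecessor queries, and $O(\log_BN+\frac kB)$ for range queries.
\end{theorem}

\subsection{Our Approach}

The dictionary is a search tree with its keys in the leaves. We call its internal nodes \emph{routers}.
\begin{itemize}
\item Each time a router receives a batch of updates, it releases at most one batch, to one child. So a batch entering the root causes work along a single path.
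\item For large blocks, a router stands for $t$ levels of a $B^\eps$-tree. Updates can leave it from any of these levels, in batches $t$ times smaller than usual. This reduces the number of updates waiting on a path by a factor of $t$, and we choose $t$ so that the saving pays for sorting them.
\item For small blocks, a router has a very large fanout and a table that advances $B$ binary searches with one I/O. The tree then has height $O(B^2)$, and few updates wait on any path.
\item Updates are processed in \emph{phases}. Queries read the tree as it stood before the current phase, so they never see unfinished work.
\end{itemize}

Until \S\ref{sec:rebuild} we make three simplifications. We allow $O(B)$ words of internal memory. We assume $B\ge16$. Finally, we assume that $S$ starts empty and receives at most $n$ updates, for a known \emph{capacity} $n\ge16B$. Put $\Lambda=\lceil\log(n/B)\rceil\ge4$. We replace $\Delta$ by $\max(16,\lfloor\min(\Delta,B,n/B)\rfloor)$; bounds for this value imply those for the original value up to a constant factor.

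\paragraph*{Parameters.}
The constant $c_L$ below is a sufficiently large integer.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
 & Large blocks: $B^3>\Lambda$ & Small blocks: $B^3\le\Lambda$\\\hline
 & $t=\min\{j\ge1:\Delta^j\ge\Lambda^{1/6}\}$ & $s=\lfloor\Lambda/B^2\rfloor$\\
Fanout $D$ & $\Delta^t$ & $2^s$\\
Batch size $w$ & $\lfloor B/(t\Delta)\rfloor$ & $1$\\
Backlog $\beta$ & $w(2t+2+\ln D)$ & $3B$\\
Height bound $h$ & \multicolumn{2}{c}{$1+\lceil3\Lambda/\log D\rceil$}\\
Phase length $X$ & \multicolumn{2}{c}{$Bh$}\\
Cycle length $Z$ & $X$ & $D^BX$\\
Leaf size $L$ & \multicolumn{2}{c}{$c_LZ\Lambda$}\\
Update cost $U$ & $h/w$ & $\Lambda/B$\\
Query cost $Q$ & $th$ & $\Lambda/\log B$\\\hline
\end{tabular}
\end{center}
We will obtain update cost $O(U)$, query cost $O(Q+k/B)$, and space $O(n/B)$.

\begin{lemma}\label{lem:par}
In both cases the following hold.
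\begin{enumerate}[label=(\alph*)]
\item $16\le D\le n/B$, $\;1\le w\le B$, $\;4\le h=\Theta(\Lambda/\log D)$, and $\beta=O(B)$.
\item $U=O(\frac\Delta B\cdot\frac\Lambda{\log\Delta})$ and $Q=O(\frac\Lambda{\log\Delta})$.
\item $h=O(Q)$, $\;h=O(wU)$, and $XU=\Omega(h\Lambda)$.
\item $O(h\beta)$ updates can be sorted in $O(Q)$ I/Os.
\end{enumerate}
For large blocks we also have $D\le B$, $\;w\log D=O(B)$, and $tD=O(XU/h)$.
\end{lemma}

\begin{proof}
Once $\beta=O(B)$ is known, two-way merge sort handles $O(h\beta)$ updates in $O(1+\frac{h\beta}B\log h)$ I/Os. We use this for (d).

\emph{Large blocks.} If $t=1$ then $D=\Delta$. Otherwise $\Delta\le\Delta^{t-1}<\Lambda^{1/6}$, so $D<\Lambda^{1/3}<B$. Either way $t\Delta\le D\le\min(B,n/B)$, and so $1\le w=\Theta(B/(t\Delta))$. Since $\log D=t\log\Delta$, both $\beta$ and $w\log D$ are $O(B\log\Delta/\Delta)$. This gives (a). Next, $Q=th=\Theta(\Lambda/\log\Delta)$ and $U=\Theta(Q\Delta/B)$, which gives (b). We have $XU=\Theta(h^2t\Delta)$ and $ht\Delta\ge h\log D\ge\Lambda$, which gives (c).

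From $D\ge\Lambda^{1/6}$ we get $\log h=O(\log D)=O(t\log\Delta)$. Hence
\[
\frac{h\beta}B\log h=O\Bigl(ht\cdot\frac{\log^2\Delta}\Delta\Bigr)=O(Q),
\]
which is (d). Finally $D=O(h\Delta)$: this is trivial for $t=1$, and otherwise $D<\Lambda^{1/3}=O(h)$. Thus $tD=O(ht\Delta)=O(XU/h)$.

\emph{Small blocks.} Here $B\le s=\Theta(\Lambda/B^2)$, so $h=\Theta(B^2)=O(\Lambda/B)$. Also $XU=h\Lambda$. Parts (a)--(c) follow. For (d), $h\log h=O(B^2\log B)=O(B^3/\log B)=O(Q)$.
\end{proof}

\subsection{Invariants}

The leaves partition the universe into intervals. They are doubly linked, and each records its interval. The interval of a router is the union of the intervals of its children, which it separates by \emph{pivots}. Initially the tree consists of one router above one empty leaf.

An update gets a timestamp when it enters the tree. It is \emph{pending} while a router holds it. The interval of that router contains the update's key, and we say the update is held \emph{for} the child whose interval contains the key. Each leaf stores the set that results from all non-pending updates in its interval.

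\begin{description}
\item[Shape.] All leaves have the same depth, which is at most $h$. A router has between $1$ and $D$ children.
\item[Backlog.] A router holds at most $\beta$ updates for each child.
\item[Order.] An update held for a child $c$ is newer than every update received by a router in the subtree of $c$. It is also newer than every non-pending update on the same key.
\item[Leaf size.] A leaf stores at most $5L/2$ keys. Unless it is the only leaf, it stores at least $L/2$ keys.
\end{description}

Every leaf has a \emph{counter}, initially zero, that is incremented when the leaf receives a batch. We keep the distinct counter values in a sorted doubly linked list, and attach to each value a doubly linked list of its leaves. Incrementing or resetting a counter, adding or removing a leaf, and finding a largest counter then take $O(1)$ I/Os each.

\subsection{Updates}

We first describe how the tree processes one list of at most $X$ updates with distinct keys per phase. Under ``Runtime'' we explain how these lists are formed and how the work is spread out.

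\paragraph*{Routers and leaves: a preview.}
The next two lemmas are proved in \S\ref{sec:routers} and \S\ref{sec:leaves}.

\begin{lemma}\label{lem:router}
A router can be stored in $O(D)$ blocks (large blocks) or $O(D^B)$ blocks (small blocks) so that it maintains the backlog invariant and supports the following.
\begin{description}
\item[Push.] Receive at most $w$ updates, newer than all those received before. Release, for one child $c$, the oldest $j$ updates held for $c$, for some $0\le j\le w$. The cost is $O(wU/h)$.
\item[Find.] Given a key, return the child containing it and a copy of the updates held for that child. The cost is $O(Q/h)$.
\item[Prepare.] Set up a new, empty router with given pivots and child addresses. The cost is $O(ZU/h)$.
\item[Inherit.] Let a newly prepared router take over, from one old router, the updates that lie in the new router's interval and outside a given interval $I$. The updates taken over for any one new child must all have been held for a single old child. They count as received. The cost is $O(XU/h)$.
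\end{description}
\end{lemma}

\begin{lemma}\label{lem:leaf}
A leaf with at most $5L/2$ keys can be stored so that it supports the following.
\begin{description}
\item[Apply.] Apply a batch of at most $w$ updates, at cost $O(wU)$.
\item[Scan.] List its keys in either direction from a given point. The first $j$ keys cost $O(Q+j/B)$.
\item[Select.] Count its keys, or find the key of a given rank, at cost $O(XU)$.
\item[Recut.] Redistribute the keys of one or two adjacent leaves among at most five new leaves with given intervals, and apply $O(h\beta)$ updates to them, at cost $O(XU)$.
\end{description}
A leaf takes $O(L/B)$ blocks (large blocks), or $O(1+j/B)$ blocks when it has $j$ keys (small blocks).
\end{lemma}

The algorithm is given in Figure~\ref{fig:alg}. It runs in \emph{cycles} of $Z/X$ phases, and it rebalances one pair of leaves per cycle. The new shape of the tree is fixed at the start of the cycle, because preparing routers can take a long time. The old routers stay in use until the end of the cycle.

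\begin{figure}[ht]\small
\hrule\medskip
\begin{enumerate}
\item \textbf{Plan.}
\begin{enumerate}
\item Take a leaf $\ell$ with the largest counter and reset its counter to zero. Let $\ell'$ be an adjacent leaf, if there is one. Let $I$ be the union of their intervals, and let $\kappa$ be the number of keys they store.
\item Cut $I$ into $\max(1,\lfloor\kappa/L\rfloor)$ intervals that contain equally many of these keys, up to rounding. These are the intervals of the new leaves.
\item The \emph{planned tree} is defined as follows. Remove $\ell'$ and any ancestors that become childless. Put the new leaves in place of $\ell$. Working upwards, split every router with more than $D$ children into two halves, and add a new root if the root splits.
\end{enumerate}
\item \textbf{For each of the $Z/X$ phases:}
\begin{enumerate}
\item Give the updates of the phase the next unused timestamps, and cut them into at most $\lceil X/w\rceil$ batches of size at most $w$.
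\item For each batch in turn, run a \emph{round}. Push the batch into the root. Whenever a router releases a nonempty batch for a child router, push it into that child. If a nonempty batch is released for a leaf, apply it and increment the leaf's counter.
\item Do an $X/Z$ fraction of the work of preparing the planned versions of the ancestors of $\ell$ and $\ell'$, and the new root if there is one.
\end{enumerate}
\item \textbf{Replace.}
\begin{enumerate}
\item Use Find to collect all pending updates with keys in $I$. Recut $\ell$ and $\ell'$ into the new leaves, and apply these updates in timestamp order.
\item Let each prepared router inherit from the router it replaces, omitting $I$. A new root starts empty. Switch to the planned tree and free the replaced nodes.
\end{enumerate}
\end{enumerate}
\hrule
\caption{One cycle. Step 1 is part of its first phase and step 3 is part of its last phase.}\label{fig:alg}
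\end{figure}

We prove the invariants together, by induction on time.

\paragraph*{Shape.}
By the leaf size invariant $\kappa\le5L$. So a cycle creates at most five leaves, and the parent of $\ell$ gains at most four children. Each phase will correspond to $X$ user updates, so at most $n/Z$ cycles are completed. The routers at the lowest level, level $1$, therefore gain at most $4n/Z\le n/B$ children in total.

Identify a router with its planned version unless it splits. A router starts with at most $D/2+3$ children, so it gains at least $D/4$ children before it splits. A split gives one more child to the next level. Hence there are at most $(4n/Z)(4/D)^i\le2^\Lambda D^{-i/2}$ splits at level $i$. Level $i+1$ exists only after a split at level $i$, so the depth is at most $1+2\Lambda/\log D\le h$. The same count shows that there are $O(1+n/(ZD))$ routers and at most $1+n/B$ leaves.

\paragraph*{Order and backlog.}
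A router releases the oldest updates it holds for a child, so rounds preserve the order invariant. That invariant in turn ensures that each router receives its updates in timestamp order, as Push requires.

In step 3, a key outside $I$ keeps its leaf, and each ancestor of that leaf is replaced by its planned version or by one of its halves, if it is replaced at all. No update in $I$ remains pending. So an inherited update stays on the same level and is held for the same child as before, or for a half of that child. This is the precondition of Inherit, and it also shows that the order invariant survives. A router that is removed had its whole interval inside $I$, so no update is lost. The backlog invariant follows from Lemma~\ref{lem:router}.

\paragraph*{Leaf size.}
We need a version of the cup game~\cite{DS87,ABFGGP03} in which cups can be divided. The proof is the standard one.

\begin{lemma}\label{lem:cups}
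Consider at most $m$ cups, initially empty. In each turn, at most $a$ units of water are poured into the cups. Then a fullest cup loses $a$ units, or all its water if it has less. In addition, at any moment the cups may be replaced by at most $m$ new cups, each taking water from at most one old cup; water that is not passed on is discarded. Then no cup ever holds more than $a(2+\ln m)$.
\end{lemma}

\begin{proof}
Add empty cups so that there are exactly $m$. We claim that between turns any $j$ cups together hold at most
\[
f(j)=ja\Bigl(1+\sum_{i=j+1}^m\frac1i\Bigr).
\]
A replacement never increases the total in the $j$ fullest cups. So, just before water is removed, any $j$ cups hold at most $f(j)+a$. Let $c$ be the cup that loses water, and fix a set $J$ of $j$ cups.

If $c$ held less than $a$, then so did every cup, and $J$ holds at most $ja\le f(j)$. Otherwise, if $c\in J$, then $J$ ends with at most $f(j)+a-a$. If $c\notin J$, then $c$ was the fullest cup of $J\cup\{c\}$, so $J$ holds at most $\frac j{j+1}(f(j+1)+a)=f(j)$. This proves the claim, and no cup ever exceeds $f(1)+a\le a(2+\ln m)$.
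\end{proof}

\begin{lemma}
If $c_L$ is large enough, the leaf size invariant always holds.
\end{lemma}

\begin{proof}
A cycle has at most $2Z/w$ rounds. The counters therefore play the game of Lemma~\ref{lem:cups}, with one turn per cycle, $a=2Z/w$, and $\ln m\le\ln(1+n/B)\le\Lambda$. So a leaf receives at most $2Z(\Lambda+2)$ updates before its counter is reset. After a reset it receives at most $2Z$ more and is then replaced.

When a leaf is planned, its interval contains at most $2L$ stored keys, and at least $L$ if $\kappa\ge L$. The case $\kappa<L$ occurs only when $\ell$ is the only leaf. The new leaf is then also the only leaf until it is replaced, and the same holds for the initial leaf.

Between the planning and the creation of a leaf, at most $2Z+2h\beta$ updates are applied in its interval. Altogether the number of its keys differs from the planned number by at most $2Z(\Lambda+4)+2h\beta$. Since $h\beta=O(X)$, this is at most $L/2$ for large $c_L$.
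\end{proof}

\paragraph*{Runtime.}
A round costs $O(wU)$, so the rounds of a phase cost $O(XU)$. Preparing $O(h)$ routers costs $O(ZU)$ per cycle, which is $O(XU)$ per phase. Steps 1 and 3 consist of $O(1)$ root-to-leaf searches, $O(1)$ leaf operations and $O(h)$ Inherit operations, and so they cost $O(XU)$. Every phase therefore costs $O(XU)$ I/Os.

We divide the user's updates into \emph{groups} of $B$, and keep the current and the previous group in internal memory. While the current group arrives, we merge the previous group into a sorted list $E$ on disk, keeping only the newest update for each key. The result is written to a spare area and replaces $E$ when the current group is complete. After $h$ such merges, $E$ is renamed $E'$, the old $E'$ is dropped, and $E$ starts again empty. During the next $X$ user updates the tree runs one phase with input $E'$. For each key, the timestamps assigned by the tree agree with the order of the user's updates.

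A merge costs $O(h)=O(BU)$ per $B$ updates, and a phase costs $O(XU)$ per $X$ updates. We run both processes at a steady rate of $O(U)$ I/Os per update. Each keeps $O(B)$ words in memory while suspended. The worst-case update cost is thus $O(U)$.

To hide a running phase from queries we use shadow copies. Every block of the tree is stored twice, and each copy is tagged with the phase that last wrote it, initially $0$. A write in phase $p$ goes to the copy tagged $p$ if there is one, and otherwise to a copy with the smaller tag. The update process reads the newer copy. A query during phase $p$ reads the newest copy with tag less than $p$. Queries therefore see the \emph{snapshot} of the tree at the end of phase $p-1$, and all costs grow by a constant factor. The set $S$ is obtained from the snapshot by applying $E'$, then $E$, then the two groups in memory.

\paragraph*{Space.}
There are $O(1+n/(ZD))$ routers, even counting those in preparation. For large blocks they take $O(D+n/Z)$ blocks. For small blocks they take $O(D^B+n/X)$ blocks, where $D^B\le2^{\Lambda/B}$. There are $O(1+n/L)$ leaves, and for large blocks $L/B=O(\Lambda^2)$. The lists take $O(h)$ blocks. The total is $O(n/B)$.

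All storage comes in a constant number of fixed sizes and is managed by free lists. Initialization clears the region and builds the first router and leaf. This takes $O(n/B)$ I/Os; for small blocks, the router costs $O(BD^B)=O(2^\Lambda)$ by the construction below.

\subsection{Router Data Structures}\label{sec:routers}

This subsection proves Lemma~\ref{lem:router}.

\paragraph*{Large blocks.}
Here Push must cost $O(1)$ and Find must cost $O(t)$. Put $F=tw$, so that $\Delta F\le B$.

Inside the router is a complete $\Delta$-ary tree with $D=\Delta^t$ bottom nodes. Its nodes at depths $0,\dots,t-1$ are \emph{buffers}, and its bottom nodes are \emph{queues}, one for each possible child. An update for child $c$ lies on the path from the top buffer to the queue of $c$. A \emph{token} sits on one of the buffers, initially the top one.

The router has a directory. It holds the pivots, the child addresses, the position of the token, and the newest timestamp $\tau$ received. For each child $c$ it also holds a \emph{weight} $y_c$, a depth $d_c\in\{0,\dots,t-1\}$, and two timestamps $\sigma_c$ and $\theta_c$. All these numbers start at $0$. Since $D\le B$, the directory fits in $O(1)$ blocks. A Push does the following.

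\begin{enumerate}
\item Put the new updates in the top buffer and update $\tau$. For each new update, add $1$ to the weight of its child.
\item If the token's buffer has more than $\Delta F$ updates, then at least $F$ of them belong under the same one of the $\Delta$ nodes below it. Move $F$ of them to that node, together with the token. Otherwise move only the token, to any node directly below. A token that reaches a queue returns to the top at once.
\item Choose a child $c$ of largest weight and \emph{serve} it:
\begin{enumerate}
\item Set $y_c\gets\max(0,y_c-w)$. If $d_c=0$, set $\sigma_c\gets\tau$.
\item Take the buffer at depth $d_c$ on the path to $c$, and move all its updates for $c$ into the queue of $c$.
\item If $d_c=t-1$, set $\theta_c\gets\sigma_c$. Set $d_c\gets(d_c+1)\bmod t$.
\item Among the updates in the queue of $c$ with timestamp at most $\theta_c$, release the oldest $w$, or all of them if there are fewer.
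\end{enumerate}
\end{enumerate}

We call $t$ consecutive services of $c$, with $d_c=0,\dots,t-1$, a \emph{sweep}. Updates only move downwards. So an update for $c$ that is present when a sweep starts is no longer in a buffer of depth at most $d$ once depth $d$ has been visited. It follows that every held update for $c$ with timestamp at most $\theta_c$ is in the queue of $c$. Step 3(d) therefore releases the oldest updates held for $c$, as required.

For Inherit, we read the old router's updates one child at a time and put those that are taken over directly into the new queues. We set $\tau$ and every $\theta_c$ to the newest inherited timestamp, or to $0$ if there is none. Writing $x_c$ for the number of updates held for $c$, we set $y_c=\max(0,x_c-2F)$.

\begin{lemma}\label{lem:backlog}
A buffer never holds more than $2B$ updates. Between operations, $x_c\le y_c+2F\le\beta$ for every child $c$.
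\end{lemma}

\begin{proof}
Between two departures of the token, a buffer gains at most $F$ updates. Indeed, the token leaves the top buffer once every $t$ pushes, and any other buffer gains updates only when the token enters it. By induction, a buffer has at most $\Delta F$ updates just after the token leaves, and at most $\Delta F+F\le2B$ at all times.

The inequality $x_c\le y_c+2F$ holds after Prepare and after Inherit. Step 1 raises $x_c$ and $y_c$ by the same amount. A service that releases $w$ updates lowers $x_c$ by $w$ and $y_c$ by at most $w$.

Suppose that a service releases fewer than $w$. Then all $x_c$ remaining updates are newer than $\theta_c$. They therefore arrived after the last completed sweep of $c$ started, or after the router was installed if no sweep has been completed. Each of them added $1$ to $y_c$. Over the same period $c$ was served at most $2t$ times. Hence $y_c\ge x_c-2tw=x_c-2F$.

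It remains to bound the weights. Under Push they play the game of Lemma~\ref{lem:cups} with $a=w$ and $m=D$. Suppose Inherit divides some of the $x\le y+2F$ updates of an old child into parts of sizes $x_1,x_2,\dots$. The new weights sum to
\[
\sum_i\max(0,x_i-2F)\le\max(0,x-2F)\le y,
\]
so Inherit is a legal replacement of cups. Following a router back through the routers it inherited from, we see a single play of the game. Thus $y_c\le w(2+\ln D)$, and $y_c+2F\le\beta$.
\end{proof}

Since $\beta=O(B)$, every buffer and queue fits in $O(1)$ blocks, and the router takes $O(D)$ blocks. Push touches the directory and $O(1)$ buffers and queues. Find reads the directory, $t$ buffers and one queue. Prepare costs $O(D)$ and Inherit costs $O(tD)$, and both are $O(XU/h)$ by Lemma~\ref{lem:par}.

\paragraph*{Small blocks.}
Here $h=\Theta(\Lambda/s)$ and $s\ge B$. Push must cost $O(s/B)$ and Find must cost $O(s/\log B)$.

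Pad the pivots with $+\infty$ so that there are $D-1$ of them, and arrange them as a complete binary search tree of $s$ levels. Number its nodes so that the root is $1$ and the children of $u$ are $2u$ and $2u+1$. Let $p_u$ be the pivot at node $u$. The router stores a \emph{table}: for each tuple $(u_1,\dots,u_B)\in\{1,\dots,D-1\}^B$, the block at offset $\sum_iu_iD^{i-1}$ contains $p_{u_1},\dots,p_{u_B}$. An offset is less than $D^B\le2^{\Lambda/B}$, so it fits in a word.

The table lets us search for up to $B$ keys at once. Start with all $u_i=1$. In one \emph{step}, read the block of the current tuple, compare the $i$th key with $p_{u_i}$, and replace $u_i$ by $2u_i$ or $2u_i+1$ accordingly. Unused positions keep the value $1$. After $s$ steps, $u_i-D$ is the index of the child that contains the $i$th key.

The router also stores an array of child addresses and a static $B$-tree on its pivots. Prepare builds these and the table in $O(BD^B)$ I/Os. This is $O(ZU/h)$, because $ZU/h=\Lambda D^B$.

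Pending updates are kept in arrival order in three lists $A_1,A_2,A_3$ of at most $B$ updates each, together with the states of their searches. A Push does the following.
\begin{enumerate}
\item Append the new update, if there is one, to $A_1$.
\item Advance the joint search for the keys of $A_2$ by $\lceil s/B\rceil$ steps, stopping when it is complete.
\item If $A_3$ is nonempty, release its first update, whose child is known.
\item On every $B$th push, $A_3$ is now empty and the search for $A_2$ is complete. Move $A_2$ to $A_3$ and $A_1$ to $A_2$.
\end{enumerate}
This costs $O(s/B)$. The released update is the oldest in the router, and the router holds at most $3B=\beta$ updates. Find searches the $B$-tree and reads the three lists, at cost $O(s/\log B)$. Inherit copies the push count modulo $B$ and the relevant part of each list. It then runs complete searches for $A_2$ and $A_3$ in the new table. This costs $O(s)$, which is $O(XU/h)$ because $XU/h=\Lambda$. Lemma~\ref{lem:router} follows.

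\subsection{Leaf Data Structures}\label{sec:leaves}

This subsection proves Lemma~\ref{lem:leaf}.

\paragraph*{Large blocks.}
We divide the interval of the leaf among \emph{chunks}. A chunk is a sorted array of between $X$ and $2X$ keys; if there is only one chunk it may be smaller. The leaf has a directory of its chunks, and one sorted \emph{backlist} of updates that have been received but not yet carried out on the chunks. The backlist keeps the newest such update for each key.

Put $G=2+\lceil5L/X\rceil=O(\Lambda)$. We maintain that the backlist has at most $Gw$ updates. The chunks then contain at most $5L/2+Gw$ keys. Since $w\le X/2$, the number of chunks is at most $1+(5L/2+Gw)/X\le G$. By Lemma~\ref{lem:par},
\[
Gw=O(\Lambda w)=O(hw\log D)=O(X),
\]
so the backlist and the directory fit in $O(h)$ blocks. The whole leaf fits in $O(GX/B)=O(L/B)$ blocks.

Apply first merges the batch into the backlist. By scanning the backlist together with the directory, it finds the chunk with the most updates in the backlist. It removes those updates and carries them out on the chunk. It then concatenates the chunk with a neighbor, if there is one, and cuts the result into chunks of legal size. If the backlist had grown beyond $Gw$, more than $w$ updates were removed, so its bound is restored. The cost is $O(h)=O(wU)$.

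Scan merges the chunks with the backlist. Every key that it skips is deleted by an update in the backlist, so $j$ keys cost $O(h+j/B)$. Select scans the whole leaf. Recut sorts the given updates, merges them with a scan of the old leaves, and writes the new leaves with empty backlists. Both cost $O(Q+L/B)=O(h\Lambda)=O(XU)$.

\paragraph*{Small blocks.}
A leaf is an ordinary $B$-tree with subtree sizes and a doubly linked bottom level. Since $B\le\Lambda^{1/3}$,
\[
\log L=Bs+O(\log\Lambda)=O(\Lambda/B)=O(U).
\]
So a search, an update, a selection, a split or a concatenation costs $O(U)$. As $U=O(Q)$, this gives Apply, Scan and Select. Recut does one concatenation and at most four splits. It then sorts the $O(h\beta)=O(X)$ given updates by timestamp and applies them one at a time, for a total of $O(XU)$.

\subsection{Queries}

\begin{lemma}\label{lem:list}
Given a point $x$, let $\ell$ be the leaf of the snapshot whose interval contains $x$. The keys of $S$ in that interval can be listed in either direction from $x$, and the first $j$ of them cost $O(Q+j/B)$ I/Os. If $\ell$ is not the only leaf, its interval contains at least $L/4$ keys of $S$.
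\end{lemma}

\begin{proof}
Walk from the root to $\ell$ using Find, and copy the updates returned into a scratch file. This costs $O(Q)$. There are at most $h\beta$ of them, so by Lemma~\ref{lem:par}(d) we can sort them by key and timestamp in $O(Q)$ I/Os. Merge the result with $E'$, $E$ and the two groups in memory, keeping the newest update for each key in the interval of $\ell$. This costs $O(h)$ and yields a sorted list $R$ with $|R|\le h\beta+2X+2B=O(X)$.

By the order invariant, applying $R$ to the set stored in $\ell$ gives exactly the part of $S$ in its interval. We therefore merge $R$ with a Scan of $\ell$. To produce $j$ keys we read at most $j+|R|+1$ keys of $\ell$, at cost $O(Q+j/B)$. Finally, $L/2-|R|\ge L/4$ if $c_L$ is large enough.
\end{proof}

For Predecessor($x$), we list one key backwards from $x$. If the interval contains no such key, we take the largest key of $S$ in the interval of the preceding leaf. By Lemma~\ref{lem:list} that key exists whenever the preceding leaf does. The cost is $O(Q)$.

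For Range-Report($x,y$), we apply Lemma~\ref{lem:list} to each leaf that meets $[x,y]$, from left to right. All but two of these leaves contribute at least $L/4$ keys, so there are at most $2+4k/L$ of them. Since $L\ge B\Lambda$ and $Q=O(\Lambda)$, the total cost is $O(Q+k/B)$.

\subsection{Rebuilding}\label{sec:rebuild}

It remains to remove the three simplifications.

\paragraph*{Capacity.}
We use global rebuilding~\cite{Ove83}. Let $\bar N=\max(|S|,16B)$. Divide the updates into \emph{epochs}, and let $N_i$ be the value of $\bar N$ at the start of epoch $i$, with $N_{-1}=N_0=16B$. Epoch $i$ has $\lfloor N_{i-1}/8\rfloor$ updates. By induction $\frac34\le N_i/N_{i-1}\le\frac54$, since this bound implies that epoch $i$ has at most $N_i/6$ updates.

Each epoch starts with two identical fixed-capacity structures that represent $S$. For epoch $0$ they are empty and have capacity $2N_0$. One of them serves all operations of the epoch, and the other is frozen. The updates of the epoch are also appended to a log on disk.

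During the first half of epoch $i$, we run a range query for all keys on the frozen copy and write the result to a file. This reveals $N_i$. We then initialize two empty structures of capacity $n=2N_i$. These tasks take $O(N_i/B)$ I/Os, which we spread at $O(1/B)$ per update.

During the second half, we feed both new structures the keys of the file as insertions, followed by the log. There are at most $\frac76N_i$ items in all, and the half-epoch has $\Omega(N_i)$ updates. So feeding a large enough constant number of items per update catches up by the end of the epoch. The new pair then takes over.

Such a structure receives at most $\frac76N_i+\frac18N_i\le n$ updates. Throughout its life, $|S|\le n=O(N)$. At most four structures exist at a time. We interleave their address ranges, so the space is $O(N/B)$. Because $U=\Omega(1/B)$ and epochs have $\Omega(B)$ updates, the worst-case update cost remains $O(U)$. Lemma~\ref{lem:par}(b) now gives the bounds of Theorem~\ref{thm:main}.

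\paragraph*{Memory.}
The whole construction uses at most $cB$ words of internal memory, for an absolute constant $c\ge2$. Given $M\ge2B$, we run it with block size $B'=\lfloor B/c\rfloor$ and store each of its blocks in a real block. One real block of memory holds its state, and the other is used for transfers. The bounds change by constant factors. If $B'<16$, then $B=O(1)$ and a balanced search tree meets all the stated bounds. This completes the proof of Theorem~\ref{thm:main}.

Finally, suppose $B\le(\log N)^{1/3}$. Then $N=|S|$, and every structure in use has
\[
\Lambda\ge\log(N/B')\ge B^3-\log B\ge(B')^3.
\]
So each of them is in the small-block case, where $U=O(\frac1B\log N)$ and $Q=O(\log_BN)$. This proves Theorem~\ref{thm:small}.

\medskip
\emph{\textbf{Remark}}: Brodal and Fagerberg~\cite{BF03} proved two lower bounds for comparison-based dictionaries in which $N>M$ insertions cost at most $\delta N/B$ I/Os. First, some search costs $N/(M(M/B)^{O(\delta)})$. Second, if $\delta=O(B/\log^3N)$ and $N\ge M^2$, some search costs $\Omega(\log_{\delta\log^2N}\frac NM)$.

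In the setting of Theorem~\ref{thm:small} with $M=O(B)$, the first bound shows that polylogarithmic queries force an update cost of $\Omega(\frac1B\log N)$. Searches need $\Omega(\log_BN)$ I/Os even without updates. So both bounds of that theorem are optimal. The second bound shows that the trade-off of Theorem~\ref{thm:main} is optimal when $(\log N)^{\Omega(1)}\le\Delta\le B/\log^4N$ and $N\ge M^2$. For smaller $\Delta$ it leaves a gap of up to $\log\log N$ in the query cost. That gap is present for amortized structures too, and we do not close it.

\end{document}
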